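\documentclass[12pt,a4paper,final]{iopart}
\usepackage{iopams}

\begin{document}

\title[Rydberg dressing with error bounds]{Rydberg dressing: A self-consistent super atom model with rigorous error bounds at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interaction between Rydberg dressed atoms changes from a pair potential to a collective light shift once the Rydberg blockade sets in. So far this crossover has been described by models of unknown accuracy. We present a nonlocal model with one self-consistent equation per atom and prove that it bounds the exact many-body energy from above, for arbitrary positions and any repulsive interaction. For van der Waals interactions the same equation with one modified parameter gives a lower bound. Both bounds hold to all orders in the Rabi frequency and contain no fitted constant. For a weakly dressed homogeneous condensate they fix the interaction energy in closed form to within ten percent at every density. The established super atom formula lies outside this interval at low and at high densities. For a perfect blockade, the approximation behind that formula, we also find the exact minimum of the energy over all atomic positions. It is attained by a close-packed crystal of super atoms.
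\end{abstract}

\maketitle

\section{Introduction}
Quantum simulation with ultracold gases benefits from interactions whose range and strength can be set by light. A weak admixture of a Rydberg state to the atomic ground state provides such an interaction. For two atoms it is a soft-core potential, which is the basis of proposals for rotons and supersolids \cite{HNP10,PMB10,JR10}. Dressed interactions have been observed in optical tweezers \cite{Jau16} and in optical lattices \cite{Zei16}.

In a Bose-Einstein condensate, however, thousands of atoms can share one blockade volume, and the energy is no longer a sum over pairs. Honer et al.\ \cite{HWP10} described this regime by a variational energy in which the pair correlation is assumed and one constant is matched to the dilute limit. P\l odzie\'n et al.\ \cite{PLH17} carried this approach over to one dimension. Balewski et al.\ \cite{BKG14} replaced the interaction by a step and treated the atoms in a blockade sphere as an isolated super atom. This gives a simple analytic energy functional, although its slope at low density misses the two-body value by a factor $\pi/2$. More recent studies address multi-body terms in small arrays \cite{NLG24} and the imperfect blockade of a single super atom \cite{MGO26}.

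The descriptions of the dense gas \cite{HWP10,PLH17,BKG14} all use the local density approximation, and none of them comes with an error bound. Their mutual agreement therefore does not show how close they are to the true energy. To our knowledge, no controlled result covers the whole crossover.

In this paper we make the super atom model self-consistent and prove that it encloses the exact ground state energy from both sides. We need neither a step potential nor a local density approximation. We then evaluate the bounds for a condensate and obtain its interaction energy to within ten percent. Finally we minimize the energy of the step model exactly and discuss the consequences for experiments.

\section{Self-consistent N-atom model of Rydberg dressing} \label{model}
We consider $N$ atoms at fixed positions, coupled to a Rydberg state with Rabi frequency $\Omega=2g$ and red detuning $\Delta>0$. With all energies given as frequencies, the Hamiltonian reads
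\begin{equation} \label{eq:H}
H=\sum_i\left(\Delta n_i-g\sigma_i^x\right)+\sum_{i<j}U_{ij}n_in_j .
\end{equation}
Here $n_i$ projects atom $i$ onto the Rydberg state, and $U_{ij}\geq0$ is the Rydberg-Rydberg interaction. The sign of $g$ is a convention, and we take $g>0$. By the Perron-Frobenius theorem the ground state is nondegenerate and has positive amplitudes. It is therefore the state adiabatically connected to the undressed gas. Its energy $E$ is the many-body potential in which the atoms move.

We begin with two cases that can be solved directly. If $M$ atoms blockade each other completely, their energy is $-\varepsilon(M)$, where \cite{BKG14}
\begin{equation} \label{eq:eps}
\varepsilon(M)=\frac12\left(\sqrt{\Delta^2+M\Omega^2}-\Delta\right).
\end{equation}
The light shift per atom $y=\varepsilon(M)/M$ thus solves $y(\Delta+My)=g^2$. For two atoms with a finite interaction $U$ we write $E=-2y$ and eliminate the excited amplitudes from the eigenvalue equation. This gives
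\begin{equation}
y\,(\Delta+y+Ay)=g^2,\qquad A=\frac{U}{U+2\Delta+4y}.
\end{equation}
Both results have the same interpretation. Each atom sees a detuning that is increased by the light shifts of all atoms it blockades, including itself. A partially blockaded neighbour counts with a weight $A<1$.

For $N$ atoms we accordingly assign two positive numbers $t_i$ and $s_i$ to each atom. The first is its effective detuning and the second sets its blockade range. With $a(u)=u/(1+u)$ we define
\begin{equation} \label{eq:def}
y_i=\frac{g^2}{t_i},\qquad u_{ij}=\frac{U_{ij}}{s_i+s_j},\qquad A_{ij}=a(u_{ij}),\qquad Y_i=\sum_jA_{ij}y_j ,
\end{equation}
where $u_{ii}=\infty$ and $A_{ii}=1$. The model consists of the equations
\begin{equation} \label{eq:sc}
t_i=\Delta+Y_i ,
\end{equation}
closed by one of the two choices
\begin{eqnarray}
(+)\qquad s_i=\Delta+Y_i , \label{eq:plus}\\
(-)\qquad s_i=\Delta+65\max_kY_k . \label{eq:minus}
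\end{eqnarray}
For $t_i,s_i\geq\Delta$ we have $0\leq Y_i\leq Ng^2/\Delta$. In both cases the right-hand sides therefore map a compact box continuously into itself, and a solution exists by Brouwer's theorem.

Our main result is that any solutions $y_i^+$ and $y_i^-$ of the two systems satisfy
\begin{equation} \label{eq:main}
-\sum_iy_i^-\;\leq\;E\;\leq\;-\sum_iy_i^+ .
\end{equation}
The upper bound holds for every repulsive interaction. The lower bound holds for the van der Waals interaction $U_{ij}=C_6/R_{ij}^6$, where $R_{ij}>0$ is the interatomic distance. There is no restriction on $N$, on the positions or on $\Omega/\Delta$.

The upper bound is exact for independent atoms and for independent super atoms. At weak driving both sides of (\ref{eq:main}) have the expansion
\begin{equation} \label{eq:weak}
-N\varepsilon(1)+\frac{\Omega^4}{8\Delta^3}\sum_{i<j}\frac{1}{1+(R_{ij}/r_B)^6}+O(\Omega^6),\qquad r_B=\left(\frac{C_6}{2\Delta}\right)^{1/6}.
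\end{equation}
They thus contain the soft-core potential of \cite{HNP10,PMB10} with its full shape.

\section{Bounds on the many-body energy} \label{bounds}
We derive two inequalities that hold for arbitrary positive $t_i$, without assuming (\ref{eq:sc}). In both we use the abbreviation $w_i=\sum_{j\neq i}u_{ij}n_j$.

For the upper bound we set $s_i=t_i$ and take a trial state of Jastrow form \cite{Jas55}. A configuration in which the set $S$ of atoms is excited has the amplitude
\begin{equation} \label{eq:trial}
\psi(S)\propto\prod_{i\in S}\frac{g}{t_i}\prod_{i<j\in S}(1-A_{ij}).
\end{equation}
States of this class were already suggested in \cite{HWP10}. The particular factors in (\ref{eq:trial}) allow us to bound the energy without knowing any correlation function.

Let $G_i=\prod_j(1-A_{ij}n_j)$, which vanishes if atom $i$ is excited. Otherwise, exciting atom $i$ multiplies the amplitude by $gG_i/t_i$. Hence
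\begin{equation} \label{eq:ids}
g\langle\sigma_i^x\rangle=2y_i\langle G_i\rangle,\qquad
t_i\langle n_i(1+w_i)\rangle=y_i\langle G_i^2(1+w_i)\rangle\leq y_i\langle G_i\rangle .
\end{equation}
The inequality follows because $1/G_i=\prod_{j\neq i}(1+u_{ij}n_j)\geq1+w_i$ whenever $G_i\neq0$. If some $U_{ij}$ are infinite, the forbidden configurations have zero amplitude and are left out.

Since $U_{ij}=(t_i+t_j)u_{ij}$, the interaction term of (\ref{eq:H}) equals $\sum_it_in_iw_i$. Equation (\ref{eq:ids}) then gives
\begin{equation}
\langle H\rangle\leq\sum_i\left[(\Delta-t_i)\langle n_i\rangle-y_i\langle G_i\rangle\right].
\end{equation}
We now insert $G_i\geq1-\sum_jA_{ij}n_j$, a step familiar from occupancy estimates for the classical hard-core gas \cite{CR14,DJP17}. Using $A_{ij}=A_{ji}$ we arrive at
\begin{equation} \label{eq:upper}
E\leq-\sum_iy_i+\sum_i(\Delta+Y_i-t_i)\langle n_i\rangle .
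\end{equation}
The unknown excitation probabilities drop out when (\ref{eq:sc}) holds. This proves the upper bound in (\ref{eq:main}).

For the lower bound we compare $H$ with a diagonal operator, in the spirit of Barta's local energy method \cite{Bar37}. Let $D_i>0$ be any function of the occupations of the atoms other than $i$. Then
\begin{equation} \label{eq:square}
D_in_i+\frac{g^2}{D_i}(1-n_i)-g\sigma_i^x\geq0 ,
\end{equation}
because for each configuration of the other atoms this is a $2\times2$ matrix with positive trace and zero determinant. We choose $D_i=t_i(1+w_i)$. The second term of (\ref{eq:square}) becomes $y_i[1-a(\sum_ju_{ij}n_j)]$, where the sum includes $j=i$.

To separate this term into one- and two-body parts we write $a(u)=\int_0^\infty \mathrm{e}^{-\tau}(1-\mathrm{e}^{-\tau u})\,\mathrm{d}\tau$. Under the integral we apply the Bonferroni inequality $1-\prod_j(1-p_j)\geq\sum_jp_j-\sum_{j<k}p_jp_k$, with $p_j=n_j(1-\mathrm{e}^{-\tau u_{ij}})$. The result is
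\begin{equation} \label{eq:bonf}
a\Big(\sum_ju_{ij}n_j\Big)\geq\sum_jA_{ij}n_j-\sum_{j<k}q(u_{ij},u_{ik})\,n_jn_k ,
\end{equation}
where
\begin{eqnarray} \label{eq:q}
q(u,u')&=&\int_0^\infty \mathrm{e}^{-\tau}(1-\mathrm{e}^{-\tau u})(1-\mathrm{e}^{-\tau u'})\,\mathrm{d}\tau \nonumber\\
&=&a(u)\,a(u')\left(1+\frac{1}{1+u+u'}\right).
\end{eqnarray}
Inserting (\ref{eq:square}) and (\ref{eq:bonf}) into (\ref{eq:H}) yields the operator inequality
\begin{equation} \label{eq:lower}
H\geq-\sum_iy_i+\sum_j(\Delta+Y_j-t_j)\,n_j+\sum_{j<k}P_{jk}\,n_jn_k ,
\end{equation}
with the pair coefficients
\begin{equation} \label{eq:P}
P_{jk}=u_{jk}(s_j+s_k-t_j-t_k)-\sum_iy_i\,q(u_{ij},u_{ik}).
\end{equation}
The second term of (\ref{eq:lower}) again vanishes by (\ref{eq:sc}). It remains to choose the $s_i$ so large that no $P_{jk}$ is negative.

Only here does the form of the interaction enter. Let all $s_i$ be equal to $s$, so that $u_{ij}=(R_s/R_{ij})^6$ with $R_s^6=C_6/2s$. The triangle inequality and convexity give $R_{ij}^6+R_{ik}^6\geq R_{jk}^6/32$. Hence $1/A_{ij}+1/A_{ik}\geq1/(32u_{jk})$, also for $i=j$ or $i=k$. From (\ref{eq:q}) we obtain
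\begin{equation}
q(u_{ij},u_{ik})\leq2A_{ij}A_{ik}\leq64\,u_{jk}(A_{ij}+A_{ik}),
\end{equation}
and summing over $i$ gives
\begin{equation} \label{eq:P65}
P_{jk}\geq u_{jk}\left[2s-t_j-t_k-64(Y_j+Y_k)\right].
\end{equation}
This is nonnegative for the choice (\ref{eq:minus}), which completes the proof of (\ref{eq:main}).

The constant 65 has to cover the worst arrangement of atoms. For a given sample any smaller $s$ with $P_{jk}\geq0$ may be used. We exploit this next.

\section{Application to Bose-Einstein condensates} \label{BEC}
In a homogeneous condensate of density $\rho$ the atomic positions are independent and uniformly distributed. As in \cite{HWP10,BKG14}, the quantity of interest is the average interaction energy per atom, $E_{\mathrm{dress}}=\overline{E}/N+\varepsilon(1)$. We introduce the soft blockade volume
\begin{equation}
v(s)=\int\frac{\mathrm{d}^3r}{1+(r/R_s)^6}=\frac{2\pi^2}{3}r_B^3\sqrt{\frac{\Delta}{s}}
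\end{equation}
and the dimensionless variables
\begin{equation}
x=\rho\,v(\Delta)\frac{\Omega^2}{4\Delta^2}=\frac{\pi}{2}\frac{\rho}{\rho_B},\qquad
F=\frac{E_{\mathrm{dress}}}{g^2/\Delta}.
\end{equation}
Here $\rho_B=3\Delta^2/(\pi r_B^3\Omega^2)$ is the critical density of \cite{BKG14}.

We first let the volume go to infinity and then take the limit of weak dressing, $\Omega/\Delta\to0$ at fixed $x$. A blockade volume then holds many atoms. Since $x$ is arbitrary, this limit covers the whole crossover. The statements on $F$ below hold for every limit point.

With sums replaced by integrals, the model reads $t=\Delta+Y$ with $Y=\rho v(s)g^2/t$. We set $s=\Delta+cY$, where $c=1$ is the choice (\ref{eq:plus}). The model value of $F$ is $1-\Delta/t$, and it solves
\begin{equation} \label{eq:eos}
x=X_c(F)\equiv\frac{F\sqrt{1+(c-1)F}}{(1-F)^{5/2}} .
\end{equation}
The function $X_c$ increases from zero to infinity on $0\leq F<1$. We now show that the exact interaction energy obeys
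\begin{equation} \label{eq:window}
F_-\leq F\leq F_+\leq1.2\,F_- ,\qquad X_1(F_+)=X_{9/2}(F_-)=x .
\end{equation}
The mean of $F_-$ and $F_+$ is therefore accurate to ten percent at every density. The proof has three steps.

The first step reduces the constant 65 to $9/2$. We measure lengths in units of $R_s$ and place atom $j$ at the origin and atom $k$ at $\mathbf{D}$, so that $u_{jk}=D^{-6}$. The sum in (\ref{eq:P}) corresponds to the integral $I=\int q(r^{-6},|\mathbf{r}-\mathbf{D}|^{-6})\,\mathrm{d}^3r$. By symmetry this is twice the integral over the half space closer to atom $j$. There we use $1-\mathrm{e}^{-\tau u'}\leq\tau u'$ in (\ref{eq:q}) and find
\begin{equation}
q\leq\frac{W(r)}{|\mathbf{r}-\mathbf{D}|^6},\qquad W(r)=\frac{1+2r^6}{(1+r^6)^2}.
\end{equation}
The function $W$ satisfies $\int W\,\mathrm{d}^3r=\pi^2$. Moreover $r^3W(r)<0.79$, the maximum being at $r^6=(3+\sqrt{17})/4$.

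Let $\varphi(\sigma)$, with $\sigma=r/D$, be the angular average of the function that equals $D^6/|\mathbf{r}-\mathbf{D}|^6$ in this half space and zero outside. The distance $|\mathbf{r}-\mathbf{D}|/D$ runs from $\max(\sigma,1-\sigma)$ to $1+\sigma$, so that
\begin{equation}
\varphi(\sigma)=\frac{\max(\sigma,1-\sigma)^{-4}-(1+\sigma)^{-4}}{8\sigma}.
\end{equation}
This equals $(1+\sigma^2)/(1-\sigma^2)^4$ for $\sigma\leq1/2$ and is smaller than $1/(8\sigma^5)$ for $\sigma>1/2$. Integrating over the two ranges gives
\begin{equation}
\int_0^\infty\max(\varphi-1,0)\frac{\mathrm{d}\sigma}{\sigma}\leq\frac12\ln\frac43+\frac{265}{324}+\frac{3-\ln4}{5}<1.29 .
\end{equation}
With $\varphi\leq1+\max(\varphi-1,0)$ it follows that
\begin{equation} \label{eq:I}
D^6I\leq2\left(\pi^2+4\pi\cdot0.79\cdot1.29\right)<6.9\cdot\frac{2\pi^2}{3}.
\end{equation}
In the original units this reads $I<6.9\,v(s)u_{jk}$. The continuum value of $P_{jk}$ thus exceeds $u_{jk}(2s-2t-6.9Y)$, which equals $0.1\,u_{jk}Y$ for $c=9/2$.

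The second step justifies the integrals for randomly placed atoms. We divide a cubic sample into cells of side $\ell$ with an integer mean atom number $n_c=\rho\ell^3$. In the limit considered we can have $n_c\to\infty$ and $\ell/r_B\to0$ simultaneously.

Adding an atom cannot raise $E$, since the atom may be left in its ground state. It lowers $E$ by at most $\varepsilon(1)\leq g^2/\Delta$, since $U_{ij}\geq0$. The atom number in a cell deviates from $n_c$ by at most $\sqrt{n_c}$ on average. We may therefore adjust every cell to exactly $n_c$ atoms, which changes $F$ by at most $1/\sqrt{n_c}$.

As functions of the position of atom $i$, the logarithms of $A_{ij}$ and of $q(u_{ij},u_{ik})$ have gradients bounded by a constant times $1/R_s$. This is seen from the product form in (\ref{eq:q}). In the adjusted sample, the sums over $i$ thus equal the integrals over the cube up to a factor $1+O(\ell/r_B)$, uniformly in $j$ and $k$.

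Let $\kappa>0$ be small and fixed. For the upper bound we take all $t_i=s_i$ equal to $1+\kappa$ times the continuum solution $t$ for $c=1$. All coefficients $\Delta+Y_i-t_i$ in (\ref{eq:upper}) are then negative once $\ell/r_B$ is small enough.

For the lower bound we keep $s$ at its continuum value for $c=9/2$ and take all $t_i$ equal to $1-\kappa$ times the corresponding $t$. The margin in (\ref{eq:I}) keeps all $P_{jk}$ positive. The coefficients $\Delta+Y_j-t_j$ in (\ref{eq:lower}) are positive outside a surface layer of fixed thickness. Inside this layer they exceed $-t$, so the layer does not contribute to the energy per atom at infinite volume. Letting $\kappa\to0$ at the end proves $F_-\leq F\leq F_+$.

The third step bounds the width of the interval. For $F_-\geq5/6$ there is nothing to show. Otherwise it suffices that $X_1(1.2F)\geq X_{9/2}(F)$ for all $F<5/6$, that is
\begin{equation}
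1.44\left(1+\frac{0.2F}{1-1.2F}\right)^5\geq1+3.5F .
\end{equation}
By Bernoulli's inequality the fifth power is at least $1+F/(1-1.2F)$. The claim then reduces to $4.2F^2-2.588F+0.44\geq0$, which holds because the discriminant is negative. This establishes (\ref{eq:window}).

\begin{table}
\caption{\label{tab}Interaction energy per atom in units of $\Omega^2/4\Delta$. The exact value lies between the roots $F_-$ and $F_+$ of (\ref{eq:eos}). The last row is the super atom formula of \cite{BKG14}. The pair potential alone gives $F=x$.}
\begin{center}
\begin{tabular}{llllll}
\br
$x$ & 0.01 & 0.1 & 1 & 10 & 100\\
\mr
$F_-$ & 0.00960 & 0.0736 & 0.294 & 0.595 & 0.809\\
$F_+$ & 0.00976 & 0.0810 & 0.346 & 0.662 & 0.851\\
$F_{\mathrm{SA}}$ & 0.00629 & 0.0567 & 0.306 & 0.675 & 0.882\\
\br
\end{tabular}
\end{center}
\end{table}

In the same limit the formula of \cite{BKG14} becomes $F_{\mathrm{SA}}/(1-F_{\mathrm{SA}})^2=2x/\pi$. As table~\ref{tab} shows, it lies inside the interval near $x=1$, but it is too small at low density and too large at high density. For $x\to0$ both bounds approach the two-body result $F=x$, which removes the factor $\pi/2$. For $x\to\infty$ they confine $(1-F)x^{2/5}$ between $1$ and $(9/2)^{1/5}\approx1.35$. The exponent $2/5$ is the one known from scaling theory \cite{WLP08}, whereas the super atom formula gives $1/2$.

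The second step also applies to atoms confined to $d=1$ or $2$ dimensions, with $v(s)\propto s^{-d/6}$. Equation (\ref{eq:eos}) is then replaced by
\begin{equation}
x=\frac{F\,[1+(c-1)F]^{d/6}}{(1-F)^{2+d/6}} .
\end{equation}
By (\ref{eq:P65}), any $c>65$ gives a lower bound, and by continuity so does $c=65$. Since $F_-\leq F_+$ and $1+(c-1)F\leq c$, the two values of the light shift $1-F$ differ by at most a factor $65^{d/(12+d)}$. For the one-dimensional geometry of \cite{PLH17} this factor is below $1.4$.

\section{Perfect blockade} \label{step}
We now turn to the step potential assumed in \cite{BKG14}, with $U_{ij}=\infty$ for $R_{ij}<r_B$ and $U_{ij}=0$ otherwise. Suppose that each blockade sphere contains $M$ atoms, including the central one. Then (\ref{eq:sc}) is solved by $y_i=\varepsilon(M)/M$. For this potential the super atom formula is thus a rigorous upper bound, even though the spheres overlap.

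The lowest energy over all positions can be found exactly. Let $K$ be the largest number of points with mutual distances of at least $r_B$ that fit into the container. We show that
\begin{equation} \label{eq:exact}
\min_{\mathrm{positions}}E=-\sum_{k=1}^K\varepsilon(M_k),
\end{equation}
where the integers $M_k\geq0$ add up to $N$ and differ by at most one. The argument is a quantum version of the symmetrization of Zykov \cite{Zyk49} and of Motzkin and Straus \cite{MS65}. For a soft-core pair potential, the connection to sphere packing was found by Aftalion et al.\ \cite{ABJ07}.

If $M_\alpha$ atoms occupy the same site $\alpha$, the ground state is symmetric in them, and they act as one two-level system with coupling $g\sqrt{M_\alpha}$. Consider two occupied sites $\alpha$ and $\beta$ that are closer than $r_B$, and let $\psi$ be the ground state. For $z_\alpha,z_\beta\geq0$ let $H_z$ be the Hamiltonian with $M_\alpha$ and $M_\beta$ replaced by $z_\alpha M_\alpha$ and $z_\beta M_\beta$. We define
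\begin{equation}
\psi_z=z_\alpha^{n_\alpha/2}z_\beta^{n_\beta/2}\psi,\qquad Q(z)=\langle\psi_z|H_z-E|\psi_z\rangle ,
\end{equation}
with $0^0=1$. The state $\psi_z$ never vanishes, because the positive amplitude of the unexcited configuration is unchanged.

A term of $Q$ in which $\alpha$ is excited on both sides is proportional to $z_\alpha$. So is a term that flips $\alpha$, with one factor $\sqrt{z_\alpha}$ from the state and one from the coupling. The same holds for $\beta$. Owing to the blockade no term involves an excitation of both sites, so $Q$ is an affine function of $(z_\alpha,z_\beta)$.

Now $Q(1,1)=0$, and $(1,1)$ lies on the segment between $(1+M_\beta/M_\alpha,\,0)$ and $(0,\,1+M_\alpha/M_\beta)$. Hence $Q\leq0$ at one of the end points. There $H_z$ describes the sample with the atoms of both sites gathered on one of them. By the variational principle this move does not raise the energy.

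Each such move removes one occupied site. We therefore end with at most $K$ sites that do not blockade each other, and their energy is a sum of terms $-\varepsilon(M_k)$. Since $\varepsilon$ is concave and $\varepsilon(0)=0$, this sum is lowest when the atoms are spread as evenly as possible over $K$ sites. That arrangement is allowed, which proves (\ref{eq:exact}).

By Hales' theorem, congruent spheres fill at most the fraction $\pi/\sqrt{18}$ of space, and the face-centred cubic lattice attains this value \cite{Hal05}. In a large cube of volume $V$ we thus have $K/V\to\sqrt2/r_B^3$, and the exact minimum is
\begin{equation} \label{eq:fcc}
\frac{E}{N}=-\frac{\varepsilon(M)}{M},\qquad M=\frac{\rho\,r_B^3}{\sqrt2}.
\end{equation}
For non-integer $M$, the function $\varepsilon$ is interpolated linearly between integers. This is the formula of \cite{BKG14} with the blockade sphere replaced by the cell of the close packing, which is smaller by a factor $4\pi\sqrt2/3\approx5.9$. At high density the crystal has about $2.4$ times the light shift given by the original formula.

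Kinetic energy and repulsive contact interactions are nonnegative. Equation (\ref{eq:fcc}) therefore remains a lower bound for moving atoms, without the Born-Oppenheimer approximation.

\section{Implications for experiments and limitations} \label{experiment}
As an example we take the parameters used in \cite{BKG14} for the rubidium 35S state: $\Omega=10\,\mathrm{kHz}$, $\Delta=100\,\mathrm{kHz}$ and $r_B=3.1\,\mu\mathrm{m}$. At $\rho=10^{14}\,\mathrm{cm}^{-3}$ the volume $v(\Delta)$ holds about $2\cdot10^4$ atoms, and $x\approx49$. The limiting bounds (\ref{eq:window}) give $0.75<F<0.81$, compared with $F_{\mathrm{SA}}\approx0.84$. The pair potential overestimates the interaction energy by a factor of at least 60. The strong collective suppression predicted in \cite{HWP10,BKG14} is thus a property of the Hamiltonian (\ref{eq:H}) itself, independent of their approximations.

For a Gross-Pitaevskii calculation in local density approximation, the upper bound provides the term
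\begin{equation} \label{eq:mu}
\partial_\rho(\rho E_{\mathrm{dress}})\approx\frac{\Omega^2}{4\Delta}\,\frac{F_+(4+F_+)}{2+3F_+}.
\end{equation}
This expression is an estimate, because the ten percent accuracy has been proved for the energy and not for its derivative. If the density varies on the scale $r_B$, one should use (\ref{eq:main}), which holds for any distribution of atoms.

Some further limits should be kept in mind. The interval (\ref{eq:window}) refers to a uniform condensate and does not decide whether this state is stable against a density modulation. The factor 5.9 in section~\ref{step} is specific to the step potential, since super atoms with a van der Waals tail still interact. Finally, (\ref{eq:H}) contains neither the molecular resonances seen in \cite{BKG14} nor Rydberg decay and the associated broadening \cite{Gol16}, which restrict the usable parameters in practice.

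\section{Conclusion}
We have extended the super atom picture of Rydberg dressing to a self-consistent nonlocal model and proved that it bounds the exact many-body energy from both sides for every arrangement of atoms. For a homogeneous condensate the bounds reduce to one algebraic equation and determine the interaction energy to within ten percent, from the two-body regime to full blockade. For a perfect blockade the minimum of the energy is attained by a close-packed crystal of super atoms. Comparably sharp bounds on the compressibility, and the optimal arrangement for van der Waals interactions, require further work.

\section*{References}
\begin{thebibliography}{99}
\bibitem{HNP10} N. Henkel, R. Nath and T. Pohl, Phys. Rev. Lett. \textbf{104}, 195302 (2010).
\bibitem{PMB10} G. Pupillo, A. Micheli, M. Boninsegni, I. Lesanovsky and P. Zoller, Phys. Rev. Lett. \textbf{104}, 223002 (2010).
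\bibitem{JR10} J. E. Johnson and S. L. Rolston, Phys. Rev. A \textbf{82}, 033412 (2010).
\bibitem{Jau16} Y.-Y. Jau, A. M. Hankin, T. Keating, I. H. Deutsch and G. W. Biedermann, Nature Phys. \textbf{12}, 71 (2016).
\bibitem{Zei16} J. Zeiher et al., Nature Phys. \textbf{12}, 1095 (2016).
\bibitem{HWP10} J. Honer, H. Weimer, T. Pfau and H. P. B\"uchler, Phys. Rev. Lett. \textbf{105}, 160404 (2010).
\bibitem{PLH17} M. P\l odzie\'n, G. Lochead, J. de Hond, N. J. van Druten and S. Kokkelmans, Phys. Rev. A \textbf{95}, 043606 (2017).
\bibitem{BKG14} J. B. Balewski, A. T. Krupp, A. Gaj, S. Hofferberth, R. L\"ow and T. Pfau, New J. Phys. \textbf{16}, 063012 (2014); arXiv:1312.6346.
\bibitem{NLG24} C. Nill, S. de L\'es\'eleuc, C. Gro\ss\ and I. Lesanovsky, arXiv:2411.10090 (2024).
\bibitem{MGO26} V. Magro, S. Garcia and A. Ourjoumtsev, arXiv:2601.18506 (2026).
\bibitem{Jas55} R. Jastrow, Phys. Rev. \textbf{98}, 1479 (1955).
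\bibitem{CR14} J. Cutler and A. J. Radcliffe, J. Combin. Theory B \textbf{104}, 60 (2014).
\bibitem{DJP17} E. Davies, M. Jenssen, W. Perkins and B. Roberts, J. London Math. Soc. \textbf{96}, 47 (2017).
\bibitem{Bar37} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).
\bibitem{WLP08} H. Weimer, R. L\"ow, T. Pfau and H. P. B\"uchler, Phys. Rev. Lett. \textbf{101}, 250601 (2008).
\bibitem{Zyk49} A. A. Zykov, Mat. Sbornik \textbf{24}, 163 (1949).
\bibitem{MS65} T. S. Motzkin and E. G. Straus, Canad. J. Math. \textbf{17}, 533 (1965).
\bibitem{ABJ07} A. Aftalion, X. Blanc and R. L. Jerrard, Phys. Rev. Lett. \textbf{99}, 135301 (2007).
\bibitem{Hal05} T. C. Hales, Ann. Math. \textbf{162}, 1065 (2005).
\bibitem{Gol16} E. A. Goldschmidt et al., Phys. Rev. Lett. \textbf{116}, 113001 (2016).
\end{thebibliography}

\end{document}
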